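\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}\newcommand{\fL}{\mathfrak L}
\newcommand{\CC}{\mathbb C}\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}\newcommand{\ot}{\otimes}
\newcommand{\Ael}{\mathcal A_{\hbar,\eta}(\widehat{\mathfrak{sl}}_2)}
\newcommand{\ael}{\fa_\eta(\widehat{\mathfrak{sl}}_2)}
\DeclareMathOperator{\sh}{sh}\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Ad}{Ad}
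\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\qdet}{qdet}\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\Large\bf Classical Limits of Hopf Families\\[3pt]
and the Scaled Elliptic Algebra $\Ael$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf AMS Subj. Class.:} 17B37 (Primary), 17B62, 17B65 (Secondary)

\begin{abstract}
A nondegenerate classical $r$-matrix of a simple Lie algebra defines a Lie
bialgebra of meromorphic functions. We determine which of its central
extensions admit a lift of the cobracket, and which are classical limits of
flat Hopf families of algebras. The first criterion excludes the classical
limit of $\Ael$, and so answers a question of Khoroshkin, Lebedev, Pakuliak,
Stolin and Tolstoy in the negative. The second gives flat analogs of $\Ael$ for
all simple Lie algebras and all $r$-matrices. For $\Ael$ itself, with $\hbar$
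formal, a Poincar\'e--Birkhoff--Witt theorem is proved.
\end{abstract}

\section{Introduction}

Foda et al.\ \cite{F} defined the elliptic algebra
$\mathcal A_{q,p}(\widehat{\mathfrak{sl}}_2)$ by an $RLL$ relation whose two
$R$-matrices have different moduli, the difference being governed by the level.
Its scaling limit $\Ael$ was studied in \cite{KLP}. The coproduct of this
algebra changes $\eta$, and the resulting structure is called a Hopf family. In
\cite{KLPST} the defining relations were expanded to the first nontrivial order
in $\hbar$. This produced a Lie algebra $\ael$, a central extension of a Lie
bialgebra of automorphic functions on a strip. The authors left open whether
the cobracket lifts to the extension. An expansion of the relations also does
not show that the quantum algebra has the size of $U(\ael)$.

Later work interpreted the elliptic algebras of type $A$ \cite{JKOS} and the
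deformed double Yangians \cite{AAFRR} as quasi-Hopf twists. Analogs of $\Ael$
for other Lie algebras were defined through currents in \cite{HZD}. Flat
quantizations for all $r$-matrices were constructed by Etingof and Kazhdan
\cite{EK}, with the same $r$-matrix on both sides of the relation. We know of no
flatness theorem for an arbitrary simple Lie algebra in which the level moves
the $r$-matrix.

Let $\fg$ be any simple Lie algebra, $r$ any nondegenerate $r$-matrix, and
$\fa(r)$ the corresponding Lie bialgebra. Consider the central extension defined
by an arbitrary 2-cocycle $\beta$. We prove that the cobracket lifts to it, as a
Lie bialgebra or even as a Lie quasi-bialgebra structure, if and only if $\beta$
is cohomologous to a combination of residues (Theorem~\ref{nogo}). This fails
whenever $\beta$ moves a period of $r$. In particular it fails for both the
trigonometric and the elliptic algebra of \cite{KLPST}.

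Our main result, Theorem~\ref{main}, states that the extension is the classical
limit of a flat Hopf family if and only if $\beta$ is tangent to a formal
deformation of $r$. Applied to the rescaling of $r$, it gives a flat analog of
$\Ael$ for every $\fg$ and every $r$. For $\Ael$ itself we prove flatness
directly from the $RLL$ relation (Theorem~\ref{flat}).

One might hope that every central extension is such a classical limit.
Section~6 shows that this is false for Yang's $r$-matrix in rank at least three.
Section~7 shows that it is true for the trigonometric $r$-matrix of \cite{KLPST}
and for all elliptic $r$-matrices.

The existence part of Theorem~\ref{main} rests on \v Severa's method of
quantization \cite{Se,PS} and on Drinfeld's passage from function algebras to
enveloping algebras \cite{D1}. Quantization of twists is known
\cite{EH,Se,Ri}; the point here is that a twist of size $\hbar c$ survives this
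passage and becomes the central extension. The relation between central
extensions of Lie bialgebras and derivations was studied in finite dimensions by
Benayed \cite{Be}.

Throughout, $\hbar$ is formal, and tensor products are algebraic or completed
only $\hbar$-adically. We claim nothing about numerical $\hbar$ or about the
larger algebras of Fourier integrals in \cite{KLP,KLPST}.

\section{The Lie Algebra $\fa(r)$ of Meromorphic Functions on a Domain}

\subsection{The algebra at level zero}

Let $\fg$ be a complex simple Lie algebra with invariant form $(\,,)$ and
Casimir tensor $\Omega$. Fix a domain $\Pi\subset\CC$. Let $\mathbb A$ be the
ring of collections $(a_p)_{p\in\Pi}$, $a_p\in\CC((z-p))$, in which almost all
$a_p$ have no pole. Put
\[
\fd=\fg\ot\mathbb A,\qquad \fp=\prod_{p\in\Pi}\fg[[z-p]],\qquad \fv=\fd/\fp,
\qquad \langle x,y\rangle=\sum_p\res_p(x,y)\,dz .
\]
Thus $\fv$ is the space of polar parts and $\fp=\fv^*$. The formula
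$\langle\delta v,X\ot Y\rangle=\langle v,[X,Y]\rangle$ for $X,Y\in\fp$ defines a
cobracket $\delta:\fv\to\Lambda^2\fv$. We write $a\wedge b=a\ot b-b\ot a$ and
$\delta v=\sum v_{(1)}\ot v_{(2)}$.

A \emph{complement} is an isotropic subalgebra $\fb\subset\fd$ with
$\fd=\fb\oplus\fp$. We identify it with $\fv$ by the section
$\iota_\fb:\fv\to\fb$. With the cobracket $\delta$ it is a Lie bialgebra whose
double is $\fd$. The same definitions make sense over any commutative
$\CC$-algebra $K$, with $K((z-p))$ in place of $\CC((z-p))$. We then write
$\fd_K$, $\fp_K$.

By an \emph{$r$-matrix} we mean a meromorphic solution $r(u)$ of the classical
Yang--Baxter equation such that $r^{21}(-u)=-r(u)$ and $r(u)-\Omega/u$ is
holomorphic on $\Pi-\Pi$. By \cite{BD}, every nondegenerate solution is a
multiple of such an $r$ for suitable $\Pi$. Its poles form a lattice $\Gamma$ of
rank $0$, $1$ or $2$ (the rational, trigonometric and elliptic cases), and
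\begin{equation}\label{period}
r(u+\gamma)=(\theta_\gamma\ot1)\,r(u),\qquad
\gamma\in\Gamma,\quad\theta_\gamma\in\operatorname{Aut}\fg .
\end{equation}
For $v\in\fv$, contract $v(w)$ with the second factor of $r(z-w)$ and sum the
residues in $w$. The result is a meromorphic function of $z$ with polar part
$v$. These functions form a complement $\fa=\fa(r)$. This is the standard
reformulation of skew-symmetry and the Yang--Baxter equation; see
\cite[Ch.~2]{EK}.

The level zero algebra of \cite{KLPST} is obtained for $\fg=\mathfrak{sl}_2$
with the trace form, $\Pi=\{-1/\eta<\operatorname{Im}z<0\}$ and
\begin{equation}\label{reta}
r_\eta(u)=\frac{\pi\eta}{2}\cth(\pi\eta u)\,h\ot h
+\frac{\pi\eta}{\sh\pi\eta u}\,(e\ot f+f\ot e).
\end{equation}

\subsection{Deformations and central extensions}

For a 2-cocycle $\beta$ of $\fa$, let $\hat\fa_\beta=\fa\oplus\CC c$ be the
central extension with bracket $[x,y]+\beta(x,y)c$. No continuity of $\beta$ is
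assumed.

Put $k=\CC[[t]]$ and denote $\partial_t$ by a dot. For an alternating form
$j:\fa\times\fa\to tk$ define $jx\in\fp_k$ by $\langle jx,y\rangle=j(x,y)$. The
isotropic submodule $\fa_t$ spanned by the elements $x+jx$ is a complement over
$k$ if and only if
\begin{equation}\label{MC}
\sum_{\rm cyc}\Bigl(j(x_3,[x_1,x_2])+\langle x_1,[jx_2,jx_3]\rangle\Bigr)=0 .
\end{equation}
We call a solution $j$ a \emph{formal deformation} of $r$. The bracket of
$\fa_t$, transported to $\fv\ot k$, is
\begin{equation}\label{Tj}
[x,y]_t=[x,y]+T_j(x,y),\qquad
T_j(x,y)=\sum j(y,x_{(1)})x_{(2)}-\sum j(x,y_{(1)})y_{(2)} .
\end{equation}
Indeed, $T_j(x,y)$ is the polar part of $[jx,y]+[x,jy]$. For any alternating
$j$, invariance of the form shows that the $t$-derivative of the left side of
\eqref{MC} equals
\begin{equation}\label{dMC}
\sum_{\rm cyc}\dot j\,(x_3,[x_1,x_2]_t).
\end{equation}
Hence for a formal deformation, $\dot j$ is a cocycle of $\fa_t$. It defines a
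central extension $\hat\fa_t$ over $k$. We call a cocycle $\beta$ of $\fa$
\emph{integrable} if $\beta=\dot j|_{t=0}$ for some formal deformation $j$.

A holomorphic family $r_t(u)$ of solutions with $r_0=r$ and residue $\Omega$ at
$u=0$ gives a formal deformation, by Taylor expansion in $t$. Its tangent
cocycle is
\begin{equation}\label{kernel}
\beta(x,y)=\sum_{p,q}\res_{z=p}\res_{w=q}
\bigl(\dot r_0(z-w),\,y(z)\ot x(w)\bigr).
\end{equation}
Every $r$ lies in the rescaling family $r_t(u)=(1+t)\,r((1+t)u)$. For
\eqref{reta} this family varies $\eta$. As observed in \cite{KLPST}, the cocycle
of $\ael$ is a nonzero multiple of \eqref{kernel} for the family $r_\eta$, and
the cocycle of the elliptic algebra is obtained in the same way by varying
$\tau$.

\section{The Cobracket on a Central Extension}

\subsection{Residual cocycles}

For $X\in\fp$ and arbitrary numbers $\lambda_p$, the operator
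$\cD=\ad X+(\lambda_p\partial_z)_p$ is a skew derivation of $\fd$ preserving
$\fp$. It gives the cocycle
\begin{equation}\label{residual}
\langle\cD x,y\rangle=\langle X,[x,y]\rangle
+\sum_p\lambda_p\res_p(\partial_zx,y)\,dz .
\end{equation}
We call these cocycles \emph{residual}. They include all coboundaries, since
$\fp=\fa^*$. A map $\hat\delta:\hat\fa_\beta\to\Lambda^2\hat\fa_\beta$
\emph{lifts} $\delta$ if it becomes $\delta$ modulo $c$.

\begin{theorem}\label{nogo}
The following conditions on a cocycle $\beta$ of $\fa(r)$ are equivalent.
\begin{enumerate}
\item[(i)] $\hat\fa_\beta$ has a Lie bialgebra structure lifting $\delta$.
\item[(ii)] $\hat\fa_\beta$ has a Lie quasi-bialgebra structure
$(\hat\delta,\phi)$, $\phi\in\Lambda^3\hat\fa_\beta$, such that $\hat\delta$
lifts $\delta$.
\item[(iii)] $\beta$ is residual.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii). Form the Lie algebra $\fd\oplus\CC c\oplus\CC d$ in which $c$ is
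central, $[d,x]=\cD x$, and the bracket of $x,y\in\fd$ is
$[x,y]+\langle\cD x,y\rangle c$. Extend the invariant form by
$\langle c,d\rangle=1$. Then $\fa\oplus\CC c$ and $\fp\oplus\CC d$ are
complementary isotropic subalgebras. This gives (i), with
$\hat\delta x=\delta x-c\wedge(\cD x\bmod\fp)$. Clearly (i) implies (ii).

Assume (ii). We first note that $\fa^{\ot n}$ has no nonzero invariants for
$n\ge1$. Regard an invariant as a function $\psi(z_1,\dots,z_n)$, and let $p$ be
a point at which the finitely many functions occurring in $\psi$ are regular.
Act by the element of $\fa$ with polar part $y/(z-p)$, $y\in\fg$, and take the
residue at $z_1=p$. We get $(\ad y)_1\psi(p,z_2,\dots,z_n)=0$ for all $y$. Hence
$\psi(p,\cdot)=0$ for almost all $p$, and $\psi=0$.

Since $\hat\delta$ lifts $\delta$, we have $\hat\delta c=c\wedge y$ with
$y\in\fa$. The cocycle identity for $\hat\delta$ shows that this tensor is
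invariant, so $y=0$. The image of $\phi$ in $\Lambda^3\fa$ is invariant because
$\delta$ satisfies the co-Jacobi identity, so it vanishes too.

Consider the double $\hat\fa_\beta\oplus\hat\fa_\beta^*$ of the quasi-bialgebra
\cite{D2}. It is a Lie algebra with the natural invariant form, and the two
components of the bracket on $\hat\fa_\beta^*$ are given by $\hat\delta$ and
$\phi$. By the preceding paragraph, $c$ is central in it and
$c^\perp/\CC c=\fd$. Let $d$ be the functional with $d(c)=1$ and $d|_\fa=0$. Then
$\ad d$ induces a skew derivation $\cD$ of $\fd$, and
$\langle\cD x,y\rangle=\langle d,[x,y]\rangle=\beta(x,y)$ for $x,y\in\fa$.

By Whitehead's lemma there is $\zeta\in\fd$ such that $\cD-\ad\zeta$ kills
$\fg\ot1$. By Schur's lemma this difference is $1\ot V$, where $V$ is a
derivation of $\mathbb A$. It kills idempotents, so it acts separately at each
point $p$. It is skew, so $\res_pV(a)=0$ for all $a$. Taking $a=(z-p)^n$ for all
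$n\ne0$, we see that $V(z-p)$ is a constant $\lambda_p$. The skew operator
$V-\lambda_p\partial_z$ on $\CC((z-p))$ kills the Laurent polynomials. Its image
is therefore orthogonal to them, and so is zero. Since $\fa$ is isotropic,
replacing $\zeta$ by its component in $\fp$ does not change
$\langle\zeta,[x,y]\rangle$. Thus $\beta$ has the form \eqref{residual}.
\end{proof}

\subsection{A moving period}

\begin{corollary}\label{moving}
Suppose that a holomorphic family $r_t$ has a pole $\gamma(t)$ with
$\dot\gamma(0)\ne0$. Then its tangent cocycle is not residual. In particular,
the cobracket does not lift to $\ael$, to the elliptic algebra of \cite{KLPST},
or to the extension defined by rescaling any trigonometric or elliptic
$r$-matrix.
\end{corollary}

\begin{proof}
Suppose that \eqref{kernel} has the form \eqref{residual}. Fix $p$, and restrict
both to functions $x,y\in\fa$ whose only pole in $\Pi$ is $p$. Since $r$ depends
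on $z-w$, we have $\partial_zx\in\fa$. So the residue term equals
$\lambda_p\langle\partial_zx,y\rangle=0$. The coboundary
$\langle X,[x,y]\rangle$ is given by \eqref{kernel} with $\dot r_0$ replaced by
the infinitesimal gauge transform of $r$. Hence, as power series at $(p,p)$,
\[
\dot r_0(z-w)=[X_p(z)\ot1+1\ot X_p(w),\,r(z-w)] .
\]
By invariance of the form, $(\dot r_0,r)=0$. So the function
$Q_t(u)=(r_t(u),r_t(u))$ satisfies $\dot Q_0=0$ near $u=0$, and hence
everywhere. By \eqref{period}, $Q_t(u+\gamma(t))=Q_t(u)$. Differentiating in $t$
gives $\dot\gamma(0)\,\partial_uQ_0=0$. This is impossible, since $Q_0$ has a
pole at $0$.
\end{proof}

This does not contradict the quasi-Lie structure in the note added to
\cite{KLPST}. That structure involves the $\eta$-derivatives of the generating
functions, which do not belong to $\fa$, so it needs a completion.

\section{Hopf Families and their Classical Limit}

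\subsection{The definition}

Let $A=A_{t,c}$ be a topologically free algebra over $k[c][[\hbar]]$. Denote by
$A_{t+\hbar c_1,c_2}$ the algebra over $k[c_1,c_2][[\hbar]]$ obtained by the
indicated substitution of scalars, and similarly for other substitutions.
Following \cite{KLP}, we call $A$ a \emph{flat Hopf family} if it is equipped
with homomorphisms
\begin{equation}\label{family}
\Delta:A_{t,c_1+c_2}\to A_{t,c_1}\ot A_{t+\hbar c_1,c_2},\qquad
\varepsilon:A_{t,0}\to k[[\hbar]]
\end{equation}
satisfying the coassociativity and counit axioms. The tensor product is taken
over $k[c_1,c_2][[\hbar]]$.

We say that $\hat\fa_\beta$ is the \emph{classical limit} of $A$ if the following
conditions hold:
\begin{enumerate}
\item $A/\hbar A=U_k(\fL)$ for a Lie algebra $\fL=(\fv\ot k)\oplus kc$ over $k$,
whose elements are primitive modulo $\hbar$;
\item $\fL/t\fL=\hat\fa_\beta$;
\item at $t=c=0$, the map $(\Delta-\Delta^{\rm op})/\hbar$ induces $\delta$ on
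$\fv$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\fg$ be any simple Lie algebra and $r$ any $r$-matrix. A central extension
$\hat\fa_\beta$ of $\fa(r)$ is the classical limit of a flat Hopf family if and
only if $\beta$ is integrable. More precisely, every formal deformation $j$
gives a flat Hopf family with $\fL=\hat\fa_t$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{The algebra attached to two complements}

This subsection adapts \cite{Se}, in dual form. Let $K$ be a commutative
$\CC$-algebra containing a nilpotent element $\hbar$. Consider the
$\fd_K$-modules in which each vector is killed by some ideal
$\prod_p(z-p)^{n_p}(\fg\ot K)[[z-p]]$ of $\fp_K$, with almost all $n_p$ zero.
These are the dimodules of \cite[\S5]{Se}. Choose a basis $a_i$ of a complement
and the dual elements $X^i\in\fp_K$. The tensor
\[
\Theta=-\sum_i(a_i\ot X^i+X^i\ot a_i)
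\]
does not depend on these choices. It acts on a tensor product of two such
modules and commutes with $\fd_K$.

We use Drinfeld's theorem \cite{D2}, in the form of \cite[\S4]{Se}. There is a
series $\Phi$ in two noncommuting variables, equal to $1$ plus terms of degree at
least two, such that $\Phi(\hbar\Theta_{12},\hbar\Theta_{23})$ and the flip
composed with $e^{\hbar\Theta/2}$ make these modules a braided monoidal
category. The tensor $\Theta$ kills a product of two $\fp$-invariant vectors.
Hence the functor $F(M)=M^{\fp}$, with the obvious maps
$F(M)\ot F(M')\to F(M\ot M')$, is a braided lax monoidal functor to $K$-modules.

Let $G$ be the adjoint group of $\fg$ and $G_+=\prod_pG[[z-p]]$. This is a
connected pro-algebraic group with Lie algebra $\fp$. For $\varphi\in\cO(G_+)$
define $\fv$-valued functions $\nabla\varphi$ and $\nabla'\varphi$ by
\[
\langle\nabla\varphi(g),X\rangle=\partial_s\varphi(e^{sX}g)|_{s=0},\qquad
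\langle\nabla'\varphi(g),X\rangle=\partial_s\varphi(ge^{sX})|_{s=0}.
\]
Given a complement $\fb$ over $K$, let $\zeta\in\fd_K$ act on
$N_\fb=\cO(G_+)\ot K$ by the dressing vector field
\begin{equation}\label{dress}
(\zeta\varphi)(g)=\langle\iota_\fb\nabla\varphi(g),\Ad_g\zeta\rangle .
\end{equation}
The right side is a polynomial in a finite jet of $g$. In the right
trivialization the vector field is $\pr\Ad_g\zeta$, where $\pr$ projects onto
$\fp_K$ along $\fb$. Since $\fb$ is a subalgebra,
\[
\pr([\pr x,y]+[x,\pr y])-[\pr x,\pr y]=\pr[x,y],
\]
which says that \eqref{dress} is an action. The subalgebra $\fp$ acts by right
translations, so $N_\fb$ belongs to our category. The multiplication $m$ of
$N_\fb$ satisfies
\[
m\Theta(\varphi\ot\psi)=-\langle\iota_\fb\nabla\varphi,\iota_\fb\nabla\psi\rangle=0 .
\]
Therefore $N_\fb$ remains an associative and commutative algebra in the braided
category.

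For complements $\fb_0,\fb_1,\dots$ write $N_i$ and $\iota_i$ for the
corresponding objects. Identify $F(N_0\ot\dots\ot N_n)$ with $\cO(G_+^n)\ot K$ by
means of the coordinates $g_0g_1^{-1},\dots,g_{n-1}g_n^{-1}$. A tensor product
of algebras in a braided category is an algebra. Hence $B_{01}=F(N_0\ot N_1)$ is
an associative deformation of $\cO(G_+)\ot K$. Consider the map
\[
\tau:B_{01}\ot B_{12}\to F(N_0\ot N_1\ot N_1\ot N_2)\to F(N_0\ot N_1\ot N_2),
\]
whose second arrow multiplies the middle factors. It is a homomorphism, because
$F$ is braided and $N_1$ is commutative. In our coordinates it is
$1+O(\hbar^2)$, so it is invertible.

Define $\Delta:B_{02}\to B_{01}\ot B_{12}$ by inserting the unit of $N_1$ and
applying $\tau^{-1}$. Both iterated coproducts on $B_{03}$, followed by the
isomorphism $B_{01}\ot B_{12}\ot B_{23}\to F(N_0\ot\dots\ot N_3)$, insert the
units of $N_1$ and $N_2$. So $\Delta$ is coassociative. The homomorphism
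$\varepsilon=F(m):B_{00}\to K$ is evaluation at $1$. It is a counit, since
$\varepsilon\ot1=F(m\ot1)\tau$ and similarly on the other side. All these
constructions commute with changes of $K$.

We need two expansions. The first is
\begin{equation}\label{cop}
(\Delta\varphi)(g,g')=\varphi(gg')+O(\hbar^2).
\end{equation}
For the second, regard $\varphi\ot\psi$ as an element of
$(N_0\ot N_1)^{\ot2}$. The commutator in $B_{01}$ is
$\frac\hbar2m(\Theta_{23}-\Theta_{14})(\varphi\ot\psi)+O(\hbar^2)$. The sum
$\Theta_{13}+\Theta_{14}+\Theta_{23}+\Theta_{24}$ kills $\varphi\ot\psi$, and
$m\Theta_{13}=m\Theta_{24}=0$. So the first order term is
$\hbar m\Theta_{23}(\varphi\ot\psi)$. Evaluating it at $(g_0,g_1)=(g,1)$ by
\eqref{dress}, we obtain
\begin{equation}\label{comm}
[\varphi,\psi](g)=\hbar\,
\langle\Ad_g\iota_1\nabla'\varphi(g),\,\iota_0\nabla\psi(g)\rangle+O(\hbar^2).
\end{equation}

\subsection{The classical limit $(\hbar\to0)$}

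Let $j$ be a formal deformation. Apply the construction to the complements
\[
\fb_i=\fa_{t+\hbar(c_1+\dots+c_i)}
\]
over $K=k[c_1,\dots,c_n][\hbar]/(\hbar^l)$, and pass to the limit in $l$. We get
a family with maps of the form \eqref{family}. It deforms a commutative algebra,
and we now rescale it.

Let $I$ be the ideal of functions on $G_+^n$ vanishing at the unit. Let
$\mathcal F^m$ consist of the series $\sum\hbar^l\varphi_l$ with
$\varphi_l\in I^{m-l}$ for $l<m$. A vector field maps $\mathcal F^m$ into
$\mathcal F^{m-1}$. An element of $\fa_t$ acts on each $N_i$ by a field that
vanishes at the unit modulo $\hbar$, because $\fb_i\equiv\fa_t\pmod\hbar$. So it
preserves $\mathcal F^m$. Writing $\Theta$ in a basis of $\fa_t$, we conclude
that \emph{every operator $\hbar\Theta_{ab}$ preserves the filtration}. Hence so
do the product, $\tau$, $\tau^{-1}=\sum(1-\tau)^l$, $\Delta$ and $\varepsilon$.

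Consider the Taylor expansion
$\cT\varphi=\varphi(e^{\hbar X_1},\dots,e^{\hbar X_n})$, $X_i\in\fp$. It is a
series in $\hbar$ with coefficients in $S(\fv)^{\ot n}\ot k[c_1,\dots,c_n]$. It
is divisible by $\hbar^m$ exactly when $\varphi\in\mathcal F^m$. The elements
$\hbar^{-m}\cT\varphi$ with $\varphi\in\mathcal F^m$, $m\ge0$, are
$\hbar$-adically dense. A filtered map therefore extends uniquely to these
spaces of series. In this way
\[
A=(S(\fv)\ot k[c])[[\hbar]]
\]
becomes a flat Hopf family. Modulo $\hbar$, the element $\hbar^{-m}\cT\varphi$ is
a polynomial of degree at most $m$, whose part of degree $m$ depends only on
$\varphi|_{\hbar=0}$. So $A/\hbar A$ is filtered by degree, and its associated
graded algebra is the commutative algebra $S(\fv)\ot k[c]$.

For $v,w\in\fv$ choose $\varphi,\psi\in\cO(G_+)$ with
$\varphi(e^X)=\langle v,X\rangle+O(X^3)$ and
$\psi(e^X)=\langle w,X\rangle+O(X^3)$. The remainders in \eqref{cop} and
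\eqref{comm} lie in $\mathcal F^3$. Indeed, their leading coefficients are
computed with all complements equal to $\fa_t$. In that case they vanish at the
unit, because $\varepsilon$ is a counit and a homomorphism.

Now $\iota_1=\iota_0+\hbar c\,\dot j+O(\hbar^2)$, and the image of $\iota_0$ is
isotropic. Substituting $g=e^{\hbar X}$ in \eqref{comm} gives
\[
\hbar^{-2}\cT[\varphi,\psi]\equiv
\langle[X,\iota_0v],\iota_0w\rangle+c\,\dot j(v,w)
=\langle X,[v,w]_t\rangle+c\,\dot j(v,w)\pmod\hbar .
\]
Thus the relations of $\hat\fa_t$ hold in $A/\hbar A$. The resulting map
$U_k(\hat\fa_t)\to A/\hbar A$ is an isomorphism on associated graded algebras,
and so is an isomorphism. Finally, \eqref{cop} and the Campbell--Hausdorff
formula give
\[
\Delta v=v\ot1+1\ot v+\tfrac\hbar2\,\delta v+O(\hbar^2).
\]
This proves the existence part of Theorem~\ref{main}.

\subsection{The converse}

Let $A$ be a flat Hopf family with classical limit $\hat\fa_\beta$. Write the
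bracket of $\fL$ as $[v,w]_t+\beta_t(v,w)c$. Identify $A$ with $S_k(\fL)[[\hbar]]$
as a $k[c][[\hbar]]$-module, preserving $1$ and lifting the symmetrization map.
Then $\Delta=\Delta_0+\hbar\Delta_1+\hbar^2\Delta_2+\cdots$, where $\Delta_0$ is
the standard coproduct and does not depend on $t$. Recall that the cohomology of
the cobar complex of $S_k(\fL)$ is $\Lambda^\bullet_k\fL$, and that alternation
kills coboundaries \cite{D2}.

Coassociativity at order $\hbar$ says that $\Delta_1v$ is a cobar cocycle for
$v\in\fv$. After changing the lift of $v$ by a multiple of $\hbar$, we may assume
that
\[
2\Delta_1v=\tilde\delta v=\delta_tv+c\wedge Dv .
\]
Here $\delta_tv\in\Lambda^2\fv\ot k$, $D$ is a $k$-linear operator on
$\fv\ot k$, and $\delta_0=\delta$. Also $\tilde\delta c=0$.

At order $\hbar^2$, the shift of $t$ in $1\ot\Delta$ contributes
$c\ot\dot\Delta_1v$, and the terms containing $\Delta_2$ form a coboundary.
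Alternating, we get
\[
\Alt(\tilde\delta\ot1)\tilde\delta v=\Alt(c\ot\partial_t\tilde\delta v).
\]
The part linear in $c$ reads
\begin{equation}\label{coder}
\dot\delta_t=(D\ot1+1\ot D)\delta_t-\delta_tD .
\end{equation}
Next apply $\Delta$ to the commutator of $v$ and $w$, and take the skew part at
order $\hbar$. The shift of $t$ in the second tensor factor contributes the last
term in
\[
\tilde\delta([v,w]_t)=v\cdot\tilde\delta w-w\cdot\tilde\delta v
+c\wedge\partial_t[v,w]_t .
\]
Put $\partial^D=\partial_t-D$. The coefficient of $c$ in this identity gives
\begin{equation}\label{der}
\partial^D[v,w]_t=[\partial^Dv,w]_t+[v,\partial^Dw]_t+T_{\beta_t}(v,w),
\end{equation}
where $T$ is defined by \eqref{Tj} using $\delta_t$.

Complete $t$-adically, and replace each $v\in\fv$ by the unique solution of
$\partial^D\tilde v=0$ with $\tilde v\equiv v\pmod t$. In this trivialization
\eqref{coder} says that $\delta_t=\delta$, and \eqref{der} says that
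$\partial_t[\,,]_t=T_{\beta_t}$. Let $j=\int_0^t\beta_s\,ds$. Then $[\,,]_t$ is
given by \eqref{Tj}. The expression \eqref{dMC} vanishes, since
$\dot j=\beta_t$ is a cocycle for this bracket. So \eqref{MC} holds, and
$\beta=\dot j|_{t=0}$ is integrable. Theorem~\ref{main} is proved. \qed

\medskip
These identities also show what replaces the missing Lie bialgebra. The operator
$\hat\delta=\delta-c\wedge\partial_t$ on $\hat\fa_t$ is a cocycle and squares to
zero, but it is not $k$-linear. It makes $\hat\fa_t$ a Lie bialgebroid \cite{MX}
over the $t$-line.

\section{The Algebra $\Ael$ and its Flatness}

\subsection{The $RLL$ relation with two $R$-matrices}

Let $\cL(z)$ be an $N\times N$ matrix of generating functions. The Taylor
coefficients of its entries at all points of $\Pi$ are taken as a basis of a
space $\fw$. Let $T$ be the $\hbar$-adically completed tensor algebra of $\fw$
over $K=\CC[c][[\hbar]]$, and put $L=1+\hbar\cL$. Denote the flip of
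$\CC^N\ot\CC^N$ by $P$. Let $R(u)$ and $R'(u)$ be solutions of the quantum
Yang--Baxter equation with the following properties.
\begin{enumerate}
\item[(a)] Both have the form $1+\hbar(aP/u+\cdots)$ with the same constant $a$.
The dots denote a series in $\hbar$ whose coefficients are polynomial in $c$ and
holomorphic on $\Pi-\Pi$.
\item[(b)] $R'-R=O(\hbar^2)$.
\item[(c)] $R^{21}(-u)R(u)$ and $R'^{21}(-u)R'(u)$ equal the same scalar.
\end{enumerate}
The identity $PL_1(z)L_2(z)=L_2(z)L_1(z)P$ holds in $T$. Together with (a) and
(b), it shows that
\[
Z(z,w)=\hbar^{-2}\bigl(R'(z-w)L_1(z)L_2(w)-L_2(w)L_1(z)R(z-w)\bigr)
\]
is regular at $z=w$ and at $\hbar=0$. Let $A(R',R)$ be the quotient of $T$ by the
closed ideal generated by the Taylor coefficients of $Z$. For $R'=R$, algebras
of this kind were treated in \cite{EK}. The obstruction argument below is in the
spirit of \cite{D3}.

\begin{proposition}\label{PBW}
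Symmetrization $(S(\fw)\ot\CC[c])[[\hbar]]\to A(R',R)$ is an isomorphism of
$K$-modules.
\end{proposition}

\begin{proof}
Modulo $\hbar$, $Z$ is $[\cL_1(z),\cL_2(w)]$ plus terms of degree at most one.
This gives surjectivity. For injectivity it suffices to extend any linear
functional on the symmetric tensors over $\CC$ to a $K$-linear map
$\phi:T\to K$ that kills the ideal.

Such a map is a sequence of elements
$\phi_n=\phi(\cL_1(z_1)\cdots\cL_n(z_n))$ of $M_n[[\hbar]]$, where
\[
M_n=\prod_{(p_1,\dots,p_n)\in\Pi^n}
\bigl((\operatorname{End}\CC^N)^{\ot n}\ot\CC[c]\bigr)[[z_1-p_1,\dots,z_n-p_n]].
\]
The group $S_n$ acts on $M_n$ by permuting tensor factors together with
variables. Let $s_i$ denote the simple transpositions. The average of $\phi_n$
over $S_n$ is prescribed, and we need the vanishing of all the elements
\[
y_{n,i}=\phi(\cL_1\cdots\cL_{i-1}Z_{i,i+1}\cL_{i+2}\cdots\cL_n)\in M_n[[\hbar]].
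\]

Suppose that $\phi_0,\dots,\phi_{n-1}$ satisfy the conditions of degree less than
$n$. Take any $\phi_n$ with the prescribed average, and put
$\psi=\phi(L_1\cdots L_n)$. Let $M_n'\supset M_n$ be obtained by inverting the
differences $z_a-z_b$, which are not zero divisors. On $M_n'[[\hbar]]$ define
\[
\sigma_i\psi=(R'_{i,i+1})^{-1}(s_i\psi)R_{i,i+1}.
\]
By (c) and the Yang--Baxter equation, these operators define an action
$\pi\mapsto\sigma_\pi$ of $S_n$. Modulo $\hbar$ it is the permutation action.
Expanding $L=1+\hbar\cL$ and using the conditions of lower degree, we find
\[
R'_{i,i+1}(\psi-\sigma_i\psi)=\hbar^ny_{n,i}.
\]

Suppose that all $y_{n,i}$ are divisible by $\hbar^l$, where $l\ge0$. Then
$\psi-\sigma_\pi\psi\equiv\hbar^{n+l}\epsilon_\pi\pmod{\hbar^{n+l+1}}$, where
$\epsilon_\pi\in M_n'$ and
$\epsilon_{\pi\pi'}=\epsilon_\pi+\pi\epsilon_{\pi'}$. The elements
$\epsilon_{s_i}$ lie in $M_n$, because the $y_{n,i}$ have no poles. So all
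$\epsilon_\pi$ lie in $M_n$. Their mean $\chi$ satisfies
$\epsilon_\pi=\chi-\pi\chi$, and its average over $S_n$ is zero. Replacing
$\phi_n$ by $\phi_n-\hbar^l\chi$ makes all $y_{n,i}$ divisible by $\hbar^{l+1}$.
The limit over $l$ is the required $\phi_n$.
\end{proof}

\subsection{The definition of $\Ael$ and its classical limit}

Let $N=2$, let $\Pi$ be the strip of Section~2.1, and put
$1/\eta'=1/\eta+\hbar c$. The six-vertex matrix $\bar R(u,\eta)$ fixes
$e_1\ot e_1$ and $e_2\ot e_2$. On the span of $e_1\ot e_2$ and $e_2\ot e_1$ it is
\[
\frac1{\sh\pi\eta(u-i\hbar)}
\begin{pmatrix}\sh\pi\eta u&-\sh i\pi\eta\hbar\\
-\sh i\pi\eta\hbar&\sh\pi\eta u\end{pmatrix}.
\]
It satisfies the Yang--Baxter equation, $\bar R^{21}(-u)\bar R(u)=1$ and
$\bar R(0)=P$. Put
\[
\rho(u,\eta)=\exp\Bigl(-\tanh\bigl(\tfrac{i\hbar}2\partial_u\bigr)
\log\frac{\sh\pi\eta u}{\pi\eta u}\Bigr),\qquad
R(u,\eta)=\rho(u,\eta)\,\frac{u-i\hbar}{u}\,\bar R(u,\eta).
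\]
The coefficients of $\rho$ are holomorphic on $\Pi-\Pi$, and
\begin{equation}\label{rho}
\rho(u)\rho(-u)=1,\qquad\rho(0)=1,\qquad
\rho(u)\rho(u+i\hbar)=\frac{u+i\hbar}{u}\,
\frac{\sh\pi\eta u}{\sh\pi\eta(u+i\hbar)} .
\end{equation}
The function $(u-i\hbar)\bar R$ is holomorphic for $u\in\Pi-\Pi$ and small
$\hbar$. It equals $u$ at $\hbar=0$ and $-i\hbar P$ at $u=0$. So
$R=R(u,\eta)$ and $R'=R(u,\eta')$ satisfy (a)--(c), with $a=-i$ and the scalar
$1+\hbar^2/u^2$.

The relation $Z=0$ is the defining relation of \cite{KLP,KLPST}. Indeed, only
the ratio of the scalar factors at $\eta'$ and $\eta$ enters that relation. By
unitarity and crossing symmetry, the factor $\varrho$ used there satisfies
$\varrho(u)\varrho(u+i\hbar)=-\sh\pi\eta u/\sh\pi\eta(u+i\hbar)$. So the two
ratios solve the same difference equation, which has only one solution of the
form $1+O(\hbar)$.

Put
\[
\qdet L(u)=L_{11}(u-i\hbar)L_{22}(u)-L_{12}(u-i\hbar)L_{21}(u),\qquad
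q(u)=\hbar^{-1}(\qdet L(u)-1).
\]
We define $\Ael$ as the quotient of $A(R',R)$ by the closed ideal generated by
the Taylor coefficients of $q(u)$.

\begin{theorem}\label{flat}
The algebra $\Ael$ is topologically free over $\CC[c][[\hbar]]$. The symmetrized
monomials in the Taylor coefficients of the traceless part of $\cL(z)$ form a
topological basis. Its quotient by $\hbar$ is $U(\ael)$.
\end{theorem}

\begin{proof}
We check by the usual fusion argument that $q(u)$ is central in $A(R',R)$. Put
$\mathsf R(u)=uR(u)$, $\mathsf R'(u)=uR'(u)$ and $P^-=(1-P)/2$. Both
$\mathsf R(i\hbar)$ and $\mathsf R'(i\hbar)$ have the form $\hbar P^-$ times an
invertible scalar. By Proposition~\ref{PBW} we may cancel $\hbar$ in the relation
at $z-w=i\hbar$. It follows that
\[
L_1(u-i\hbar)L_2(u)P^-=\qdet L(u)\,P^- .
\]
Applying the matrices to $e_a\ot(e_1\ot e_2-e_2\ot e_1)$ gives
\[
\bar R_{02}(x)\bar R_{01}(x+i\hbar)P^-_{12}
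=\frac{\sh\pi\eta(x+i\hbar)}{\sh\pi\eta x}\,P^-_{12}.
\]
By \eqref{rho},
$\mathsf R_{02}(x)\mathsf R_{01}(x+i\hbar)P^-_{12}=(x^2+\hbar^2)P^-_{12}$. This
does not involve $\eta$, so it also holds for $\mathsf R'$.

Now move $L_0(z)$ through $L_1(u-i\hbar)L_2(u)$ by the defining relation, and
multiply by $P^-_{12}$ on the right. We obtain
\[
((z-u)^2+\hbar^2)\,[L(z),\qdet L(u)]=0 .
\]
The scalar factor is not a zero divisor, so $q(u)$ is central.

Since $q(u)\equiv\operatorname{tr}\cL(u)\pmod\hbar$, Proposition~\ref{PBW} gives a
topological basis of $A(R',R)$ of the following form: a monomial in the
coefficients of $q$ times a symmetrized monomial in the traceless generators. By
centrality, the closed ideal generated by $q$ is topologically spanned by the
basis elements whose first factor is nontrivial. This proves the first two
assertions.

Finally, $R=1-i\hbar(r_\eta(u)+1/(2u))+O(\hbar^2)$. So the relations modulo
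$\hbar$ are $\operatorname{tr}\cL=0$ and
\[
[\cL_1(z),\cL_2(w)]=i\,[r_\eta(z-w),\cL_1(z)+\cL_2(w)]
-ic\,\eta^2\partial_\eta r_\eta(z-w).
\]
These are the commutation relations of $\ael$, as computed in
\cite[\S5.2]{KLPST}.
\end{proof}

\section{The Rational Degeneration}

Let $r=\Omega/u$. Then $\fa$ consists of the rational $\fg$-valued functions that
vanish at infinity and have their poles in $\Pi$. Denote by $\bar x\in\fg$ the
coefficient of $1/z$ in the expansion of $x$ at infinity. It vanishes on
commutators. So $\beta(x,y)=(S\bar x,\bar y)$ is a cocycle for every skew
operator $S$ on $\fg$.

\begin{proposition}
If $\operatorname{rank}\fg\ge3$, then $\fa(\Omega/u)$ has a central extension
that is not the classical limit of any flat Hopf family.
\end{proposition}

\begin{proof}
Take a root $\alpha$ with $\mathfrak{sl}_2$-triple $e,h,f$. Choose orthonormal
elements $y_1,y_2$ of the Cartan subalgebra in the kernel of $\alpha$, and put
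$y_3=h$. Define
\[
Sy=(y,y_1)e-(y,e)y_1+(y,y_2)f-(y,f)y_2 .
\]
Then $Sy_1=e$, $Sy_2=f$ and $Sy_3=0$. Suppose that $j=t\beta+O(t^2)$ solves
\eqref{MC}, and evaluate on the commuting elements $x_i=y_i/(z-p)$. The first
term of \eqref{MC} vanishes. The coefficient of $t^2$ in the second is
\[
\sum_{\rm cyc}(y_1,[Sy_2,Sy_3])=(h,h)\ne0 .
\]
So $\beta$ is not integrable, and Theorem~\ref{main} applies.
\end{proof}

\section{The Trigonometric and Elliptic Lie Algebras}

\begin{theorem}
For $r=r_\eta$, the residual cocycles have codimension $3$ in the space of all
cocycles of $\fa(r)$. For any elliptic $r$ they have codimension $2$. In both
cases every central extension is the classical limit of a flat Hopf family.
\end{theorem}

The sum of an integrable cocycle and a residual one is integrable. To see this,
apply $\exp(t\cD)$ to $\fa_t$ modulo each power of $t$. This automorphism
preserves $\fp$ and the form, and it adds $\langle\cD x,y\rangle$ to the tangent
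cocycle. So in each case it suffices to bound the codimension from above, and to
find a family of $r$-matrices whose tangent cocycles attain the bound. The upper
bounds follow Kassel's method for current algebras \cite{Ka}.

\subsection{The algebra $\fa(r_\eta)$}

Let $\cO$ be the ring of rational functions of $s=e^{2\pi\eta z}$ that are
regular at $s=0,\infty$ and have poles only at images of points of $\Pi$. Fix
$p\in\Pi$, and put
\[
m_0=1/\sh\pi\eta(z-p),\quad g_0=\cth\pi\eta(z-p),\quad
M=\cO m_0,\quad J=M^2,\quad H=J\oplus\CC g_0 .
\]
Then $J$ is the ideal of the points $0,\infty$, and
$\fa=eM\oplus hH\oplus fM$. We have $g_0\cO+J=\cO$ and $g_0^2-m_0^2=1$. So the
span $H\cdot H$ contains $J$ and $1$, and $H$ generates the algebra $\cO$. Give
$e,h,f$ the degrees $1,0,-1$, and consider the homogeneous components of a
cocycle $\beta$.

\emph{Degree $\pm2$.} By the cocycle identity, each $g\in H$ is skew-adjoint for
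the form $\beta(em,en)$ on $M$. So the elements of $H\cdot H$ are self-adjoint.
The elements of $J$ are both, so the form descends to the two-dimensional space
$M/JM$. It is alternating, and therefore unique up to a factor. The same applies
to $fM$.

\emph{Degree $\pm1$.} Put $b(g,m)=\beta(hg,em)$. The cocycle identity gives
$b(g,g'm)=b(g',gm)$. Write $1=\sum g_ig_i'$ with $g_i,g_i'\in H$, and put
$\mu(m)=\sum b(g_i,g_i'm)$. Then $b(g,m)=\mu(gm)$, so this component is a
coboundary. The same applies with $f$ in place of $e$.

\emph{Degree $0$.} Put $b(m,n)=\beta(em,fn)$. For $g\in H$ we have
\[
\beta(hg,h\,mn)=2b(gm,n)-2b(m,gn).
\]
Consider the elements $a\in\cO$ for which $b(am,n)-b(m,an)=w_a(mn)$ for some
$w_a\in J^*$. They form a subalgebra, on which $a\mapsto w_a$ is a derivation.
This subalgebra contains $H$, so it is $\cO$. Hence $w_a(a')=\lambda(a'\,da)$ for
$a'\in J$, where $\lambda$ is a functional on the space of differentials
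$J\,d\cO$. Since $\beta$ is alternating, $\lambda$ kills $d(J^2)$.

If $\lambda=0$, then $b$ depends only on $mn$ and $\beta(hH,hH)=0$, so the
component is a coboundary. The residual cocycles realize all functionals
$\sum\lambda_p\res_p$. A differential in $J\,d\cO$ without residues has the form
$da$, and it lies in $d(J^2)$ if $a(0)=a(\infty)$. So degree $0$ contributes at
most one to the codimension. The total is at most three.

To construct the family, identify $\fg\ot\fg$ with $\operatorname{End}\fg$. For a
symmetric traceless operator $Y$ put
\[
r_Y(u)=\sqrt{\wp(u)-Y}=1/u+O(u),\qquad(\partial_u\wp)^2=4\det(\wp-Y),
\]
where $\wp$ is the Weierstrass function. For diagonal $Y$ this is the $r$-matrix
of the eight-vertex model \cite{Sk}. By $SO_3$-equivariance and density, $r_Y$
solves the Yang--Baxter equation for all $Y$. It equals $r_\eta$ for the operator
$Y_0$ with eigenvalue $-\frac23\pi^2\eta^2$ on $h$ and $\frac13\pi^2\eta^2$ on
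$e$ and $f$.

Take $Y=Y_0+tY_1$, with $Y_1$ in the span of $Y_0$, $e\ot e$ and $f\ot f$. The
Taylor coefficients in $t$ of $r_Y-1/u$ are holomorphic on $\Pi-\Pi$. On the
block spanned by $e,f$ this holds because $u^2(\wp-Y)$ is invertible there at
$t=0$. The remaining eigenvalue of $r_Y$ is $-\frac12\partial_u\wp$ divided by
the determinant of that block.

The direction $Y_1=Y_0$ varies $\eta$. Its cocycle has degree $0$ and is not
residual, by Corollary~\ref{moving}. The direction $Y_1=e\ot e$ gives
$\dot r_0=-(2\pi\eta)^{-1}\sh(\pi\eta u)\,e\ot e$. Its cocycle is nonzero on
$fM\times fM$, where all residual cocycles vanish. The direction $f\ot f$ is
similar. The three cocycles have different degrees, so they are independent
modulo the residual ones. This settles the case $r=r_\eta$.

\subsection{The elliptic algebras}

For elliptic $r$, the automorphisms $\theta_\gamma$ form a finite group without
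nonzero fixed vectors, and $r$ belongs to a holomorphic family parametrized by
the two basic periods \cite{BD}. So $\fa$ consists of all meromorphic functions
with poles in $\Pi+\Gamma$ such that $x(z+\gamma)=\theta_\gamma x(z)$. Let $\cO$
now be the ring of $\Gamma$-periodic functions with such poles. The functions
periodic under $\ker\theta$, with the same poles allowed, form a Galois extension
$\tilde\cO$ of $\cO$, and $\fa\ot_\cO\tilde\cO=\fg\ot\tilde\cO$.

Put $W=\operatorname{Hom}_\CC(\cO,\CC)$. The $\cO$-valued form on $\fa$ identifies
$\fa^*$ with $\fa\ot_\cO W$. The following three facts hold after the faithfully
flat extension to $\tilde\cO$, by the lemmas of Schur and Whitehead, and hence
they hold over $\cO$:
\begin{enumerate}
\item $\fa$ is perfect;
\item every $\cO$-linear map of $\fa$-modules $\fa\to\fa\ot_\cO W$ has the form
$x\mapsto x\ot w$;
\item every $\cO$-linear derivation $\fa\to\fa\ot_\cO W$ is inner.
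\end{enumerate}

A cocycle $\beta$ is a $\CC$-linear derivation $D:\fa\to\fa\ot_\cO W$. For
$a\in\cO$, the map $x\mapsto D(ax)-aDx$ commutes with the action of $\fa$. It is
$\cO$-linear because $\fa$ is perfect, so it equals $x\mapsto x\ot w(a)$. The map
$w:\cO\to W$ is a derivation. The module of differentials of $\cO$ is $\cO\,dz$,
so $w(a)=(\partial_za)w_0$ for some $w_0\in W$. Then $D-\partial_z\ot w_0$ is
$\cO$-linear, and hence inner.

Thus $\beta(x,y)=w_0((\partial_zx,y))$ up to a coboundary. Skew-symmetry forces
$w_0(\partial_z\cO)=0$. The differentials without residues, modulo exact ones,
form the two-dimensional de Rham cohomology of $\CC/\Gamma$. If $w_0$ kills this
space, it is a combination of residues. So the codimension is at most two. By
Corollary~\ref{moving}, no nonzero variation of the two periods gives a residual
cocycle. The bound is therefore attained by integrable cocycles, and the theorem
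follows. \qed

\end{document}
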